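\documentclass[preprint,secnumarabic,amsfonts,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Optimal second laws and statefinder diagnosis in chameleon cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized second law (GSL) on the apparent horizon fixes only the sign of the entropy production, and it fails during contraction. We find its optimal replacement for flat chameleon cosmologies with coupling at most $\beta$, any potential and any number of fields. Two explicit functions of the Hubble rate and the matter density never decrease, in expansion or in contraction. They form a complete set: one state can evolve into another if and only if neither function decreases. We obtain attained lower bounds on the final horizon entropy and on the total entropy still to be produced, and a sharp positive lower bound on the thermodynamic statefinder $u=T\dot S_t$. For a prescribed expansion history, the least coupling is characterized by a family of integral inequalities, and its square is a convex functional of $\ln H$.
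\end{abstract}

\maketitle

\section{Introduction}

Type Ia supernovae and the cosmic microwave background point to a spatially flat universe in accelerated expansion \cite{obs}. When the baryon acoustic oscillation data of DESI are added, the fits prefer a dark energy (DE) whose equation of state (EoS) parameter was below $-1$ in the past \cite{DESI}.

A canonical scalar field can imitate this behavior if it controls the mass of the dark matter (DM) \cite{DCK}, as in coupled quintessence and chameleon cosmology \cite{coupled}. Recent studies include \cite{recent,LaPenna}. Observations limit the strength $\beta$ of the coupling, while the potential is largely unknown. It is therefore useful to know everything that follows from the bound on the coupling alone.

Horizon thermodynamics \cite{CaiKim} is a natural source of such statements. Farajollahi, Salehi and Tayebi \cite{FST} studied the GSL on the apparent horizon of a chameleon universe. Holding the fluid at the horizon temperature, they found that the total entropy $S_t$ grows in expansion and falls in contraction. Related work treats general scalar-tensor and $f(R)$ theories \cite{ST}, adds a concavity condition \cite{Pavon}, questions the equality of temperatures \cite{Mimoso}, or drops it to constrain generalized entropies \cite{Cruz}. These are tests of the sign of a derivative of the entropy. In Einstein gravity the inequality $\dot S_t\ge0$ of \cite{FST} holds for every expanding flat universe, so it carries no information about the coupling.

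Ref.~\cite{FST} also proposed to use $u=T\dot S_t$ with the statefinder pair $\{r,s\}$ \cite{Sahni} to tell DE models apart. The strongest potential-independent diagnosis known to us is that of Sapone and Arratia \cite{SA}. From a complete history $H(z)$ they integrate the fastest possible loss of DM mass and obtain a least coupling, about $0.05$ for the DESI best fits.

Here we determine all the second laws of the chameleon model that depend on the Hubble rate and the matter density. The view of entropy as a function that orders states by accessibility is due to Lieb and Yngvason \cite{LY}. Families of second laws are known in quantum thermodynamics and in holography \cite{laws}. Monotone functions are also a standard tool for cosmological dynamical systems \cite{monotone}, where they are built for a given potential. Ours do not involve the potential, and we find them by the Hamilton--Jacobi method of optimal control \cite{Bellman}. To our knowledge these laws, their completeness and the resulting entropy bounds are new.

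Section 2 derives the laws from one model-independent inequality. Section 3 shows that the chameleon model obeys this inequality, and that the laws are complete and sharp for it. Section 4 treats the statefinder and ends with a summary.

\section{GSL and entropy}

We set $8\pi G=c=\hbar=1$. A dot denotes $d/dt$ and a prime $d/dN$, with $N=\ln a$. Two assumptions are made.

1) The universe is a flat Friedmann--Robertson--Walker (FRW) spacetime containing a fluid of density $\rho_m>0$ and constant barotropic index $\gamma>-1$. With $\kappa=3(1+\gamma)$, we define $\dot\mu$ and $K$ by
\begin{equation}\label{def}
\dot\rho_m+\kappa H\rho_m=\dot\mu\,\rho_m,\qquad -2\dot H=\frac{\kappa}{3}\rho_m+K .
\end{equation}
Thus $\dot\mu$ measures the energy transfer to the fluid, and $K$ is the density plus the pressure of everything else.

2) For a fixed constant $\beta>0$,
\begin{equation}\label{adm}
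\dot\mu^2\le\beta^2K .
\end{equation}
A $C^1$ history $(H,\rho_m)$ with these properties is called \emph{admissible}.

The apparent horizon has entropy $S_h=8\pi^2/H^2$ and temperature $T=|H|/2\pi$. Let $\epsilon=-\dot H/H^2$. If the enclosed fluid is assigned the temperature $T$, the Gibbs relation gives the result of \cite{FST},
\begin{equation}\label{old}
\dot S_h=2\epsilon HS_h,\qquad \dot S_t=2\epsilon^2HS_h,\qquad u=T\dot S_t=8\pi\epsilon^2\,{\rm sgn}H .
\end{equation}
We use the second equation as the definition of $S_t$. Results that do not mention $S_t$ need no equilibrium hypothesis.

\emph{The two laws.} Define
\begin{equation}
b=\frac{\beta^2}{4\kappa},\qquad \nu=1+2b,\qquad D=\sqrt{H^2+\tfrac43b\rho_m},\qquad\lambda_\pm=\pm D-H ,
\end{equation}
so that $b=\beta^2/12$ for dust. Since $D>|H|$, we have $\lambda_-<0<\lambda_+$, and both numbers solve $\lambda^2+2H\lambda=\frac43b\rho_m$. Consider the functions
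\begin{equation}\label{Sigma}
\Sigma_\pm(H,\rho_m)=(\pm D-\nu H)\,(D\pm H)^{1/\nu}.
\end{equation}
They are smooth on the whole half-plane $\rho_m>0$, and $\Sigma_-(H,\rho_m)=-\Sigma_+(-H,\rho_m)$. Treating $D$ and $H$ as independent,
\[
d\Sigma_+=\frac{\nu+1}{\nu}(D+H)^{1/\nu-1}\big\{D\,dD-[(\nu-1)D+\nu H]\,dH\big\}.
\]
Substituting $D\,dD=H\,dH+\frac12(D^2-H^2)\,d\ln\rho_m$, and using the reflection for $\Sigma_-$, gives
\begin{equation}\label{dSigma}
d\Sigma_\pm=\frac{1+b}{\nu}(D\pm H)^{1/\nu}\,\big[\lambda_\pm\,d\ln\rho_m-4b\,dH\big].
\end{equation}
By (\ref{def}) and the quadratic equation for $\lambda_\pm$, the bracket divided by $dt$ is
\[
\lambda_\pm(\dot\mu-\kappa H)+2bK+\frac{\kappa}{2}(\lambda_\pm^2+2H\lambda_\pm)
=\lambda_\pm\dot\mu+\frac\kappa2\lambda_\pm^2+\frac{\beta^2}{2\kappa}K .
\]
Completing the square proves the first result.

\begin{theorem}\label{T1}
Along every admissible history, whatever the sign of $H$,
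\begin{equation}\label{law}
\dot\Sigma_\pm=\frac{1+b}{2\kappa\nu}(D\pm H)^{1/\nu}\Big[(\dot\mu+\kappa\lambda_\pm)^2+(\beta^2K-\dot\mu^2)\Big]\ge0 .
\end{equation}
\end{theorem}

The two rates never vanish together, because $\lambda_+\ne\lambda_-$. The failure of (\ref{old}) in contraction also has a simple explanation. Time reversal preserves admissibility, so a function that is even in $H$ can be non-decreasing along all histories only if it is constant along them. The pair $\Sigma_\pm$ avoids this because time reversal sends $\Sigma_\pm$ to $-\Sigma_\mp$.

\emph{The horizon entropy.} For $H>0$ put $\Omega=\rho_m/3H^2$ and define $\xi>0$ by
\begin{equation}
\Omega=\xi+b\xi^2 .
\end{equation}
Then $D=H(1+2b\xi)$ and
\[
\Sigma_+=-2bH(1-\xi)[2H(1+b\xi)]^{1/\nu},\qquad \Sigma_-=-2H(1+b+b\xi)(2bH\xi)^{1/\nu}.
\]
In particular $\Sigma_+<0$ exactly when $\Omega<1+b$. In that range we raise $-\Sigma_\pm$ to the power $-\nu/(1+b)$, and the two laws state that the corrected horizon entropies
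\begin{eqnarray}
{\cal S}_+&=&S_hE(\Omega),\qquad E=(1-\xi)^{-\frac{1+2b}{1+b}}(1+b\xi)^{-\frac1{1+b}},\label{E}\\
{\cal S}_-&=&S_h\,(1+b+b\xi)^{-\frac{1+2b}{1+b}}\,\xi^{-\frac1{1+b}}
\end{eqnarray}
do not decrease. Differentiation gives
\begin{equation}\label{dE}
\frac{d\ln E}{d\ln\Omega}=\frac{\xi}{1-\xi},
\end{equation}
so $E$ increases from $1$ to $\infty$ on $0\le\Omega<1+b$. As $\beta\to0$, ${\cal S}_+$ and ${\cal S}_-$ become proportional to $1/(3H^2-\rho_m)$ and $1/\rho_m$. The laws then reduce to the familiar dilution of two uncoupled components.

It is convenient to introduce
\begin{equation}
\sigma=\frac{2\epsilon}{\kappa},\qquad v=-\frac{\mu'}{\kappa},\qquad \sigma_v=\Omega+\frac{v^2}{4b}.
\end{equation}
Equations (\ref{def})--(\ref{old}) become
\begin{equation}\label{sys}
\sigma\ge\sigma_v,\qquad(\ln S_h)'=\kappa\sigma,\qquad(\ln\Omega)'=\kappa(\sigma-1-v),\qquad S_t'=\frac{\kappa^2}{2}\sigma^2S_h .
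\end{equation}
We say that a history \emph{expands forever} if $H>0$ and $N\to\infty$. Since $v^2/4b-v\ge-b$, we have $(\ln\Omega)'\ge\kappa(\Omega-1-b)$. Hence the condition $\Omega\ge1+b$ persists while $H>0$. If $\Omega>1+b$, integration shows that the number of e-folds left is at most
\begin{equation}\label{efolds}
\frac{1}{\kappa(1+b)}\ln\frac{\Omega}{\Omega-1-b}.
\end{equation}

Suppose that a history expands forever and that $S_h(\infty)$ is finite. Then $\int\sigma\,dN<\infty$, so $\Omega\le\sigma$ tends to zero along some sequence of times. It follows that $\Omega<1+b$ throughout, and that ${\cal S}_+\to S_h(\infty)$ along this sequence. Therefore $S_h(\infty)\ge{\cal S}_+$ at all times.

\emph{The total entropy.} For $0<\Omega<1+b$ and $\Gamma\ge0$ define
\begin{equation}\label{Phi}
\Phi(\Omega,\Gamma)=\min_{v:\ \sigma_v<1+v}\ \frac{\sigma_v(\sigma_v+\Gamma)}{1+v-\sigma_v}.
\end{equation}
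The allowed $v$ form a bounded open interval, and the ratio diverges at its ends. The numerator is positive and convex, and the denominator is positive with a negative second derivative. Every critical point is therefore a nondegenerate minimum, so the minimizer $v_*$ is unique and depends smoothly on $(\Omega,\Gamma)$. The ratio has negative slope for $v\le0$ and positive slope for $v\ge2b$, so $0<v_*<2b$.

The identity $\sigma_v-\xi(1+v)=(v-2b\xi)^2/4b$ shows that $\sigma_v/(1+v-\sigma_v)\ge\xi/(1-\xi)$. Equality holds at $v=2b\xi$, where $\sigma_v=\Omega+b\xi^2$. As $\sigma_v\ge\Omega$, we obtain
\begin{equation}\label{sandwich}
(\Omega+\Gamma)\frac{\xi}{1-\xi}\le\Phi\le(\Omega+b\xi^2+\Gamma)\frac{\xi}{1-\xi},
\end{equation}
and, using $b\xi^2\le\Omega$,
\begin{equation}\label{Lip}
0<\partial_\Gamma\Phi=\frac{\sigma_{v_*}}{1+v_*-\sigma_{v_*}}=\frac{\Phi}{\sigma_{v_*}+\Gamma}\le\frac{2\xi}{1-\xi}.
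\end{equation}
Since $\xi\le\Omega$ and $\xi/\Omega\to1$ as $\Omega\to0$, the function $\Phi/\Omega$ extends continuously to $\Omega=0$. It is Lipschitz in $\Gamma\ge0$, uniformly on compact subsets of $0\le\Omega<1+b$. Picard iteration thus gives a unique nonnegative solution on this whole range of
\begin{equation}\label{Gamma}
\Omega\,\frac{d\Gamma}{d\Omega}=\Phi(\Omega,\Gamma),\qquad\Gamma(0)=0 .
\end{equation}
By (\ref{dE}), the function $\Gamma_0$ below solves the same equation with $\Phi$ replaced by its lower bound in (\ref{sandwich}). Because $b\xi^2\le b\Omega$, comparison gives
\begin{equation}\label{Gamma0}
\Gamma_0\le\Gamma\le(1+b)\Gamma_0,\qquad \Gamma_0=E(\Omega)\int_0^\Omega\frac{dx}{E(x)}-\Omega=\frac{\Omega^2}{2}+O(\Omega^3).
\end{equation}
For dust with $\beta=0.05$ this fixes $\Gamma$ to about two parts in $10^4$.

From (\ref{sys}) and (\ref{Gamma}),
\begin{equation}\label{St}
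\Big(S_t+\frac\kappa2S_h\Gamma\Big)'=\frac{\kappa^2}{2}S_h\big[\sigma(\sigma+\Gamma)-\Phi\,(1+v-\sigma)\big]\ge0 .
\end{equation}
Indeed, the bracket increases with $\sigma$, so it suffices to check the sign at $\sigma=\sigma_v$. There it is positive if $\sigma_v\ge1+v$, and otherwise it is nonnegative by (\ref{Phi}).

If the history expands forever and $S_t(\infty)$ is finite, then $S_h\sigma^2\to0$ along some sequence. As $S_h$ increases, $\Omega\to0$ along it, so again $\Omega<1+b$ throughout. By (\ref{Gamma0}), $S_h\Gamma=O(S_h\sigma^2)\to0$ along the same sequence. Integrating (\ref{St}) completes the proof of the following.

\begin{theorem}\label{T2}
An admissible history can expand forever only if $\Omega\le1+b$. If it does, then at any time at which $\Omega<1+b$,
\begin{equation}\label{bounds}
S_h(\infty)\ge S_h\,E(\Omega),\qquad S_t(\infty)-S_t\ge\frac\kappa2\,S_h\,\Gamma(\Omega).
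\end{equation}
\end{theorem}

Equations (\ref{old}) alone give these inequalities only with $E=1$ and $\Gamma=0$. The first bound also says that the final energy density of the universe cannot exceed $3H^2/E(\Omega)$.

\section{Chameleon Model}

Consider scalar fields $\phi$ with a positive definite field-space metric, whose norm is written $|\cdot|$. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12|\partial\phi|^2-V(\phi)\Big]+S_m+S_x .
\end{equation}
The coupled fluid has density $\rho_m=MX(\phi)a^{-\kappa}$, with $X>0$ and $M$ constant. The term $S_x$ describes separately conserved matter with $\rho_x+p_x\ge0$. The field equations are
\begin{eqnarray}
&&3H^2=\rho_m+\tfrac12|\dot\phi|^2+V+\rho_x,\label{F1}\\
&&-2\dot H=(1+\gamma)\rho_m+|\dot\phi|^2+\rho_x+p_x,\label{F2}\\
&&\nabla_t\dot\phi+3H\dot\phi=-\nabla V-\rho_m\nabla\ln X .\label{KG}
\end{eqnarray}
The model has \emph{coupling at most $\beta$} if $|\nabla\ln X|\le\beta$. The potential is arbitrary and may have either sign. The functions $V$ and $X$ need only be given on the field values that the solution visits. Several species with the same $\gamma$ and couplings at most $\beta$ can be combined in $\rho_m$, since $\nabla\ln X$ is then a weighted mean of their slopes.

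Here $\mu=\ln X$ and $K=|\dot\phi|^2+\rho_x+p_x$. The Cauchy--Schwarz inequality gives (\ref{adm}), so Theorems \ref{T1} and \ref{T2} hold for every solution. Negative spatial curvature and Bianchi I shear enter as components with $p_x=-\rho_x/3$ and $p_x=\rho_x$, so Theorem \ref{T1} covers them too.

Equation (\ref{F2}) gives $\dot H<0$. Thus $a$ has no bounce, and the total EoS parameter stays above $-1$. The crossings plotted in \cite{FST} start from negative kinetic and matter fractions, which are excluded here. The scale factor seen by matter can still bounce. For example, in $f(R)$ gravity with dust and $F=f_R>0$, the Einstein-frame variables are
\[
H=F^{-1/2}\Big(\tilde H+\frac{1}{2F}\frac{dF}{d\tilde t}\Big),\qquad\rho_m=\frac{\tilde\rho_m}{F^2},\qquad\beta^2=\frac16 ,
\]
where tildes refer to the Jordan frame. Theorem \ref{T1} then holds with $b=1/72$ for every such $f$, whether or not $\tilde H$ changes sign.

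\emph{Reconstruction.} For the converse statements we use the standard construction \cite{recon,LaPenna}. Given a smooth admissible history with $K>0$, set
\begin{equation}\label{rec}
\dot\phi=\sqrt K,\qquad V=3H^2-\rho_m-\tfrac12K,\qquad\ln X=\mu .
\end{equation}
As $\phi$ is strictly monotone, $V$ and $X$ are smooth functions of $\phi$, and $|d\ln X/d\phi|=|\dot\mu|/\sqrt K\le\beta$. Equations (\ref{F1}) and (\ref{F2}) hold with $\rho_x=0$. Differentiating (\ref{F1}) and using (\ref{def}) gives $\dot\phi$ times (\ref{KG}). The history therefore solves a single-field model with coupling at most $\beta$.

\emph{Completeness of the two laws.} Call a point $(H,\rho_m)$ a state. We first show that $\Sigma=(\Sigma_+,\Sigma_-)$ is a diffeomorphism from the half-plane of states onto the open set
\begin{equation}
{\cal D}=\{\Sigma_+>0\}\cup\{\Sigma_-<0\}.
\end{equation}
Its Jacobian does not vanish, by (\ref{dSigma}). The scaling $(H,\rho_m)\to(cH,c^2\rho_m)$ with $c>0$ multiplies $\Sigma$ by $c^{1+1/\nu}$. Each orbit of this scaling meets the arc $D=1$, $-1<H<1$, exactly once. On this arc $\Sigma\ne0$, and the polar angle of $\Sigma$ is strictly monotone because the Jacobian is nonzero. As $H$ falls from $1$ to $-1$, the signs of $\Sigma$ are in turn $(-,-)$, $(+,-)$ and $(+,+)$, with changes at $H=\pm1/\nu$. The limiting directions are $(-1,0)$ and $(0,1)$. Hence the image is ${\cal D}$, covered once.

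Now let $A\ne B$ be states whose images $(A_+,A_-)$ and $(B_+,B_-)$ obey $B_\pm\ge A_\pm$. Join the images by the broken line through $(B_+,A_-)$. This line lies in ${\cal D}$. On its first leg either $\Sigma_-=A_-<0$ or $\Sigma_+\ge A_+>0$. On its second leg either $\Sigma_+=B_+>0$ or $\Sigma_-\le B_-<0$. If one leg has zero length, the line is a segment. Otherwise we replace it by
\[
\Sigma_+=B_+-(B_+-A_+)(1-p)^n,\qquad\Sigma_-=A_-+(B_--A_-)p^n,\qquad0\le p\le1 .
\]
For a large integer $n$ this curve is uniformly close to the broken line, so it lies in ${\cal D}$. In both cases we obtain a smooth regular curve of states from $A$ to $B$ along which $d\Sigma_\pm\ge0$.

It remains to find a time parameter that makes this curve admissible. Since $\lambda_-<0<\lambda_+$, equation (\ref{dSigma}) forces $dH<0$ along it. Put $J=d\ln\rho_m/dH$. The conditions $d\Sigma_\pm\ge0$ read $\lambda_\pm J\le4b$, that is,
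\begin{equation}
D|J|\le Q\equiv4b+HJ .
\end{equation}
In particular $Q>0$. Define $t$ by $-\dot H=h\equiv\kappa D^2/Q$, so that the curve is traversed in finite time. Then $\dot\mu=\kappa H-Jh$ and $K=2h-\kappa\rho_m/3$. Using $\beta^2=4b\kappa$, we find
\begin{equation}
\beta^2K-\dot\mu^2=2\kappa Qh-\kappa^2D^2-J^2h^2=\kappa^2D^2\Big(1-\frac{D^2J^2}{Q^2}\Big)\ge0 .
\end{equation}
If $K$ vanished, we would have $\dot\mu=0$ and $Q=D|J|$. This is impossible, because then $|J|h=\kappa D>\kappa|H|$. So $K>0$, and (\ref{rec}) applies. Together with Theorem \ref{T1}, this proves our main result.

\begin{theorem}\label{T3}
A state $A$ evolves into a state $B$ in some chameleon model with coupling at most $\beta$ if and only if
\begin{equation}
\Sigma_+(B)\ge\Sigma_+(A)\qquad\mbox{and}\qquad\Sigma_-(B)\ge\Sigma_-(A).
\end{equation}
A single field with no additional matter always suffices.
\end{theorem}

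Consequently a function of $(H,\rho_m)$ is non-decreasing in all these models exactly when it is order-preserving in $(\Sigma_+,\Sigma_-)$. Every second law in these variables, including the growth of $S_h$ during expansion, follows from (\ref{law}). No single entropy can replace the pair, since there are states neither of which can evolve into the other.

\emph{Sharpness of the entropy bounds.} Start from any expanding state with $\Omega<1+b$, and choose $v=2b\xi$ and $\sigma=\sigma_v$ in (\ref{sys}). Then $\dot\mu=-\kappa\lambda_+$ and (\ref{adm}) is an equality, so ${\cal S}_+$ is constant. Moreover
\begin{equation}\label{ext}
\xi'=-\kappa\,\xi(1-\xi)(1+b\xi).
\end{equation}
Thus $\xi\to0$ as $N\to\infty$, and the first bound in (\ref{bounds}) is attained.

This model can be written down. Take $X=e^{\beta\phi}$, so that $\phi'=-\beta\xi/2$. Dividing by (\ref{ext}) and integrating gives
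\[
Y\equiv e^{2\kappa(1+b)\phi/\beta}=\frac{1+b\xi}{1-\xi},\qquad H^2=H_\infty^2E=H_\infty^2\,\frac{Y^{-1/(1+b)}}{(1-\xi)^2}.
\]
The potential $V=3H^2(1-\Omega-\kappa b\xi^2/6)$ is then a sum of three exponentials,
\begin{equation}\label{V}
V=3H_\infty^2\,Y^{-\frac1{1+b}}\left[\frac{Y+b}{1+b}-b\Big(1+\frac\kappa6\Big)\Big(\frac{Y-1}{1+b}\Big)^2\right].
\end{equation}
The solution ends at the maximum $\phi=0$ of this potential, so its initial data are tuned.

For the second bound choose $v=v_*(\Omega,\Gamma(\Omega))$ and $\sigma=\sigma_v$, which makes (\ref{St}) an equality. The equation $(\ln\Omega)'=-\kappa(1+v-\sigma_v)$ is smooth and autonomous, with $0<1+v-\sigma_v<1+b$. Its solution therefore exists for all later $N$ and decreases to zero. By (\ref{Lip}),
\[
-\frac{d\ln S_h}{d\ln\Omega}\le\frac{2\xi}{1-\xi},
\]
so $S_h$ stays bounded and $S_h\Gamma\to0$. The second bound is attained.

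In both constructions $0<v<2b$, so $0<K<\beta^2H^2/4$ and the reconstruction applies. The coupling is constant, and $V/3H^2>1-\Omega-\beta^2/24$ with $\Omega$ decreasing. Finally, at $\Omega=1+b$ the choice $v=2b$, $\sigma=\sigma_v$ keeps $\Omega$ constant and expands forever. We have shown:

\begin{theorem}\label{T4}
The threshold $\Omega=1+b$ in Theorem \ref{T2} is sharp. From every expanding state with $\Omega<1+b$, each bound in (\ref{bounds}) is attained by a single-field model with constant coupling $\beta$. If $\Omega\le1-\beta^2/24$, the potential is positive along these solutions.
\end{theorem}

Thus ${\cal S}_+$ is the least final de Sitter entropy that is compatible with the present state.

\section{Statefinder diagnosis}

Let $H>0$ and $\dot H<0$. The statefinder pair is fixed by the function $u(N)$:
\begin{equation}
\epsilon=\sqrt{\frac{u}{8\pi}},\qquad r=1-3\epsilon+2\epsilon^2-\epsilon',\qquad s=\frac{2(r-1)}{3(2\epsilon-3)} .
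\end{equation}
Values of $\{u,r,s\}$ at a single instant cannot reveal a coupling. Wherever $K>0$, equation (\ref{rec}) with constant $\mu$ reproduces $H(t)$ locally with an uncoupled field. This is an instance of the dark degeneracy \cite{Kunz}. A diagnosis must therefore compare different epochs.

\emph{Two epochs.} Suppose that the state at $t_1$ is known and has $\Omega<1+b$. At a later time $u=2\pi\kappa^2\sigma^2\ge2\pi\kappa^2\Omega^2$. Also, either $\Omega\ge1+b$ or $S_hE(\Omega)\ge{\cal S}_+(t_1)$. In both cases, with $E^{-1}$ the inverse function of $E$,
\begin{equation}\label{ubound}
u\ge2\pi\kappa^2\left[E^{-1}\!\left(\frac{{\cal S}_+(t_1)}{S_h}\right)\right]^2>0\qquad\mbox{for }S_h(t_1)<S_h<{\cal S}_+(t_1).
\end{equation}
This replaces the condition $u\ge0$ of \cite{FST}, and it requires no knowledge of the history between the two epochs.

The bound is sharp at each such $S_h$. Use $S_h$ as the clock and follow the solution (\ref{ext}). In a short final interval, lower $v$ smoothly to a small positive value, keeping $\sigma=\sigma_v$. Since $d\ln\Omega/d\ln S_h$ stays bounded, $\Omega$ changes arbitrarily little, while $\sigma$ ends arbitrarily close to $\Omega$.

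\emph{A whole trajectory.} Now let smooth functions $H$, $\rho_x$ and $p_x$ be given on $[t_1,t_2]$, together with $\rho_m(t_1)$. The known component $x$ may contain baryons and radiation. Define
\begin{equation}
P=-2\dot H-\rho_x-p_x,\qquad\bar P=(1+\gamma)\rho_m(t_1)\Big(\frac{a(t_1)}{a}\Big)^{\kappa}.
\end{equation}
An observer who ignores the coupling sees phantom DE where $P<\bar P$. We assume $P>0$ and $P(t_1)>\bar P(t_1)$. By (\ref{F2}), a model with coupling at most $\beta$ and any number of fields must have
\begin{equation}\label{speed}
\dot\mu^2\le\beta^2(P-\bar Pe^\mu),\qquad\mu(t_1)=0 .
\end{equation}
This is the speed limit on the DM mass used in \cite{SA}. Let $\beta_*$ be the infimum of the $\beta>0$ for which (\ref{speed}) has a $C^1$ solution. We introduce
\begin{equation}
\ell=\frac12\int_{t_1}^t\!\sqrt P\,dt,\qquad\tau=\frac12\int_{t_1}^t\!\sqrt{\bar P}\,dt,\qquad\zeta=\frac{d\tau}{d\ell}=\sqrt{\frac{\bar P}{P}},\qquad y=e^{-\mu/2}.
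\end{equation}
When $\rho_x+p_x=0$, the length $\ell=\frac12\int(u/2\pi)^{1/4}dN$ depends only on the thermodynamic statefinder. In these variables (\ref{speed}) becomes
\begin{equation}\label{hyp}
y_\ell^2+\beta^2\zeta^2\le\beta^2y^2,\qquad y(0)=1 .
\end{equation}

Equation (\ref{hyp}) says that the point $(\beta\tau,y)$ moves in the hyperbolic upper half-plane with speed at most $\beta$. It therefore lies within distance $\beta\ell$ of $(0,1)$, that is, in the Euclidean disc with center $(0,\cosh\beta\ell)$ and radius $\sinh\beta\ell$. Since also $y\ge\zeta$, we obtain at every time the closed-form test
\begin{equation}\label{disc}
\beta^2\tau^2+\big[\max(\zeta-\cosh\beta\ell,\,0)\big]^2\le\sinh^2\beta\ell .
\end{equation}

For a complete set of tests, take $0<L\le\ell(t_2)$ and a $C^1$ function $\psi\ge0$ on $[0,L]$ with $-\psi_\ell\ge\beta\psi$. The vectors $(\beta y,y_\ell)$ and $(-\psi_\ell,\beta\psi)$ lie in the closed future cone of the Minkowski plane. The reversed Cauchy--Schwarz inequality gives
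\[
-\beta(\psi y)_\ell\ge\sqrt{\beta^2y^2-y_\ell^2}\,\sqrt{\psi_\ell^2-\beta^2\psi^2}\ge\beta\zeta\sqrt{\psi_\ell^2-\beta^2\psi^2}.
\]
Integrating and using $y(L)\ge\zeta(L)$, we find
\begin{equation}\label{dual}
\psi(L)\zeta(L)+\int_0^L\zeta\sqrt{\psi_\ell^2-\beta^2\psi^2}\,d\ell\le\psi(0).
\end{equation}

Conversely, let $\beta<\beta_1<\beta_*$ and solve $y_\ell=\beta_1\sqrt{y^2-\zeta^2}$ from $y(0)=1>\zeta(0)$. The solution is increasing and bounded by $e^{\beta_1\ell}$. It cannot stay above $\zeta$ on the whole closed interval, because $\beta_1<\beta_*$. Hence $y-\zeta\to0$ at some first point $L_0\le\ell(t_2)$. On $[0,L_0)$ put
\[
\psi=\exp\Big(-\beta_1^2\int_0^\ell\frac{y}{y_\ell}\,d\ell\Big)\le1 .
\]
For the coupling $\beta_1$ the two vectors above are parallel, so for each $L<L_0$
\[
\psi(L)y(L)+\int_0^L\zeta\sqrt{\psi_\ell^2-\beta_1^2\psi^2}\,d\ell=\psi(0).
\]
Replacing $\beta_1$ by $\beta$ raises the integral by a positive amount that grows with $L$. Replacing $y(L)$ by $\zeta(L)$ lowers the first term by an amount that tends to zero as $L\to L_0$. So (\ref{dual}) fails for $L$ close to $L_0$.

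Next let $\beta>\beta_*$, and let $\tilde y$ solve (\ref{hyp}) for some smaller coupling. The solution of $y_\ell=\beta\sqrt{y^2-\zeta^2}$, $y(0)=1$, starts with a larger slope than $\tilde y$. It keeps a larger slope as long as $y>\tilde y$, so the gap $y-\tilde y$ grows. Hence $y$ exists, is smooth and exceeds $\zeta$ on the whole interval. The construction (\ref{rec}), with $\dot\phi^2=P-\bar Pe^\mu>0$ and with $\rho_x$ subtracted from $V$, realizes the data with $X=e^{-\beta\phi}$.

Finally, fix the range of $N$ and the functions $\bar P(N)$ and $(\rho_x+p_x)(N)$, and let $\eta=-2\ln H$. Dividing (\ref{speed}) by $\beta^2H^2$ gives
\begin{equation}
\frac{\mu'^2}{\beta^2}+\bar Pe^{\mu+\eta}+(\rho_x+p_x)e^{\eta}-\eta'\le0 .
\end{equation}
The left side is jointly convex in $(\mu,\eta,\beta^2)$, because $x^2/w$ is convex in $(x,w)$ for $w>0$. Convex combinations of solutions are therefore solutions. Taking the infimum over $\beta^2$ gives the last assertion of the following theorem.

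\begin{theorem}\label{T5}
If $\beta>\beta_*$, all the inequalities (\ref{dual}) hold, and a single-field model with constant coupling $\beta$ reproduces the data. If $\beta<\beta_*$, one of them fails, and no model with coupling at most $\beta$ reproduces the data. The quantity $\beta_*^2$ is a convex functional of $\ln H(N)$.
\end{theorem}

The number $\beta_*$ is the least coupling that \cite{SA} computes from the limiting differential equation. What is added here is the test (\ref{disc}), the complete family (\ref{dual}) and the convexity. The value found in \cite{SA} depends on the template adopted for $H(z)$ at unobserved redshifts. By Theorem \ref{T5}, minimizing $\beta_*^2$ over all histories that pass through given error bars on $H(z)$ is a convex problem, so every local minimum is global.

To summarize, flat chameleon cosmology with coupling at most $\beta$ has two independent second laws in the variables $(H,\rho_m)$, given by (\ref{law}). They hold through turnaround and contraction, and they decide exactly which states can follow one another. The sign condition of the GSL is strengthened to the attained bounds (\ref{bounds}) and to the sharp statefinder bound (\ref{ubound}). These results concern the homogeneous background and do not cover closed universes. Theorem \ref{T3} allows potentials of either sign, so further laws may hold if $V\ge0$ is imposed. The functions $\Sigma_\pm$ are entropies in the sense of ordering states, and we do not claim a statistical interpretation for them.

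\begin{thebibliography}{99}
\bibitem{obs} A. G. Riess et al., Astron. J. {\bf 116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999); Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{DCK} S. Das, P. S. Corasaniti and J. Khoury, Phys. Rev. D {\bf 73}, 083509 (2006).
\bibitem{coupled} L. Amendola, Phys. Rev. D {\bf 62}, 043511 (2000); J. Khoury and A. Weltman, Phys. Rev. D {\bf 69}, 044026 (2004).
\bibitem{recent} S. Antusch, S. F. King and X. Wang, arXiv:2604.08449; A. G\'omez-Valent, Z. Zheng and L. Amendola, arXiv:2604.12032.
\bibitem{LaPenna} L. La Penna, A. Notari and M. Redi, arXiv:2601.05235.
\bibitem{CaiKim} R.-G. Cai and S. P. Kim, JHEP {\bf 02}, 050 (2005); B. Wang, Y. Gong and E. Abdalla, Phys. Rev. D {\bf 74}, 083520 (2006).
\bibitem{FST} H. Farajollahi, A. Salehi and F. Tayebi, \emph{Entropy and statefinder diagnosis in chameleon cosmology}, arXiv:1106.1764.
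\bibitem{ST} S.-F. Wu, B. Wang, G.-H. Yang and P.-M. Zhang, arXiv:0801.2688; A. Abdolmaleki, T. Najafi and K. Karami, arXiv:1401.7549; D. W. Tian and I. Booth, arXiv:1411.6547.
\bibitem{Pavon} N. Radicella and D. Pav\'on, arXiv:1012.0474; S. del Campo, I. Duran, R. Herrera and D. Pav\'on, arXiv:1209.3415.
\bibitem{Mimoso} J. P. Mimoso and D. Pav\'on, Phys. Rev. D {\bf 94}, 103507 (2016).
\bibitem{Cruz} M. H. Cruz, M. Cruz, J. Saavedra and E. N. Saridakis, arXiv:2608.10495.
\bibitem{Sahni} V. Sahni, T. D. Saini, A. A. Starobinsky and U. Alam, JETP Lett. {\bf 77}, 201 (2003).
\bibitem{SA} D. Sapone and E. Arratia, \emph{Coupled dark energy and apparent phantom crossing: a potential-independent lower bound}, arXiv:2611.12792.
\bibitem{LY} E. H. Lieb and J. Yngvason, Phys. Rep. {\bf 310}, 1 (1999).
\bibitem{laws} F. Brand\~ao, M. Horodecki, N. Ng, J. Oppenheim and S. Wehner, Proc. Natl. Acad. Sci. USA {\bf 112}, 3275 (2015); A. Bernamonti, F. Galli, R. C. Myers and J. Oppenheim, arXiv:1803.03633.
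\bibitem{monotone} G. Leon, P. Silveira and C. R. Fadragas, arXiv:1009.0689; A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.
\bibitem{Bellman} R. Bellman, \emph{Dynamic Programming} (Princeton University Press, 1957).
\bibitem{recon} G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. {\bf 8}, 667 (1991); S. Tsujikawa, arXiv:astro-ph/0508542.
\bibitem{Kunz} M. Kunz, Phys. Rev. D {\bf 80}, 123001 (2009).
\end{thebibliography}

\end{document}
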